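\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{thm-restate}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\usepackage[nameinlink,capitalise]{cleveref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathop{{}\mathbb{E}}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\defeq}{\coloneqq}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\rms}[1]{\|#1\|_{\mathbb{E}}}
\newcommand{\dotp}[2]{\langle #1,#2\rangle}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\pmone}{\{-1,+1\}}
\newcommand{\hpsi}{\widehat{\psi}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\adr}{adr}

\title{No quantum speedup beyond Clarkson's algorithm\\ with Grover search for exact linear programming}
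\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the number of quantum queries to the rows of a linear program that are needed to solve it exactly, when there are $n$ constraints and $d\ll n$ variables. The best previous bounds we know of are $\Omega(\sqrt{nd})$ and $\tO(d^3\sqrt n)$. We show that the right power of $d$ is $3/2$.

We first show that a version of Clarkson's algorithm, run with Grover search, uses $\tO(d^{3/2}\sqrt n)$ queries. Our main result is that no quantum algorithm does substantially better. For every $\delta>0$, deciding feasibility takes $\Omega(d^{3/2-\delta}\sqrt n)$ queries when $n$ is a sufficiently large polynomial in $d$, and for quasipolynomial $n$ the two bounds agree up to logarithmic factors. The proof carries over the method with which Garg, Kothari, Netrapalli, and Sherif ruled out quantum speedups for gradient descent: the instance reveals itself one stage at a time, and a hybrid argument shows that superposition queries cannot skip ahead.
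\end{abstract}

\section{Introduction}
\label{sec:intro}

A linear program with few variables and very many constraints looks like an ideal target for a quantum computer. At most $d$ of its $n$ constraints determine the optimum, and Grover's algorithm can find $d$ marked items among $n$ with $O(\sqrt{nd})$ queries. It is natural to hope that this is also the cost of solving the program.

The difficulty is that the important constraints are not marked. Known algorithms discover them gradually: they compute a tentative solution, collect some constraints that it violates, and repeat. Grover search speeds up each repetition but does not reduce their number. One can therefore ask whether the repetitions are necessary, and how many constraints must be collected in each. We show that, for exact solving, roughly $d$ repetitions of roughly $d$ constraints each cannot be avoided.

\subsection{Linear programming with row queries}

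We use the row query model of Apers and Gribling~\cite{AG23}. A query to an index $i$ returns the whole $i$th constraint, and queries may be made in superposition. Only queries are counted.

\begin{problem}[Exact linear programming]\label{prob:LP}
We are given $c\in\mathbb{Q}^d$, a bound $R>0$, and an oracle that returns the row $(A_i,b_i)\in\mathbb{Q}^d\times\mathbb{Q}$ for any $i\in[n]$. With probability at least $2/3$, output an optimal solution of
\begin{equation}
\max\ \dotp{c}{x}\quad\text{subject to}\quad \dotp{A_i}{x}\le b_i\ \text{ for all } i\in[n],\qquad x\in[-R,R]^d,
\end{equation}
or report correctly that the program is infeasible.
\end{problem}

The box only spares us from discussing unbounded programs. We look for bounds in terms of $n$ and $d$ alone, with no dependence on $R$, on the size of the coefficients, or on an accuracy parameter. Classically the answer is $\Theta(n)$.

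\subsection{Quantum algorithms for linear programming}

Apers and Gribling~\cite{AG23} observed that a cutting plane method with Grover search finds an $\epsilon$-approximate solution using $\tO(d\sqrt n)$ row queries, where the notation hides factors of $\log(1/\epsilon)$. Those factors can be polynomial in $d$, or worse, if an exact solution is wanted. For \cref{prob:LP} itself, Objois and Vladu~\cite{OV25} gave a quantum version of Clarkson's algorithm~\cite{Cla95} that makes $\tO(d^3\sqrt n)$ row queries. Our first result is a more economical version.

\begin{restatable}[Quantum upper bound]{theorem}{UB}\label{thm:ub}
For all $n\ge2$ and $d\ge1$, there is a quantum algorithm that solves \cref{prob:LP} using $O(d^{3/2}\sqrt n\,\log^{3/2}n)$ row queries.
\end{restatable}

The algorithm has $O(d\log n)$ iterations. It never discards a sampled row, and as a result each iteration only needs to find $O(d\log n)$ new rows.

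\subsection{Quantum lower bounds for linear programming}

The best known lower bound is $\Omega(\sqrt{nd})$ row queries~\cite{vAGGdW17,AG23}. It already holds at constant precision, and Apers and Gribling conjectured that it is tight. There is also a technical obstacle to improving it. Infeasibility always has a certificate consisting of $d+1$ rows, so the positive-weights adversary method cannot prove more than $O(\sqrt{nd})$ for the feasibility problem~\cite{SS06}. Our main result is that, for exact solving, the truth is larger by a factor of nearly $d$.

\begin{restatable}[Quantum lower bound]{theorem}{LB}\label{thm:lb}
Let $d$ be sufficiently large, let $k$ be an integer with $13\le k\le\log d$, and let $d^{20k^2}\le n\le 2^{\sqrt d}$. Any quantum algorithm for \cref{prob:LP} must make
\[
\Omega\left(\frac{d^{\,3/2-6/(k-1)}\,\sqrt n}{k^2\log n}\right)
\]
row queries. This holds even if $c=0$ and every row has integer entries of $O(d)$ bits, of which only $O(\log n)$ are nonzero.
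\end{restatable}

Logarithms are to base 2 unless written $\ln$. Taking $k$ to be a large constant shows that for every $\delta>0$ there is a polynomial $n=n(d)$ at which $\Omega(d^{3/2-\delta}\sqrt n)$ queries are needed. Taking $k=\lfloor\log d\rfloor$ shows that the query complexity is $d^{3/2}\sqrt n$, up to powers of $\log n$, whenever $d^{20\log^2d}\le n\le2^{\sqrt d}$.

Our hard programs are very ill-conditioned. Thus \cref{thm:lb} rules out the conjectured $\tO(\sqrt{nd})$ bound for exact solving, but it does not refute the conjecture under the convention of~\cite{AG23} that factors of $\log(1/\epsilon)$ are suppressed.

The plan of the proof comes from Garg, Kothari, Netrapalli, and Sherif~\cite{GKNS21}. They arrange the hidden parts of an instance in a sequence, replace the oracle at step $t$ by one that contains only the first $t$ parts, and use the hybrid argument~\cite{BBBV97} to show that the algorithm hardly notices. In their proof a step is one query. In ours the program has $\widetilde\Omega(d)$ stages, and a step is a window of almost $\sqrt{nd}$ queries. This causes three difficulties.

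First, a window is long enough for Grover search to find any row that can be recognized, so the rows of later stages must not be recognizable. We hide them among random decoy rows. Each row carries a key, and it constrains the solution only if this key is the one derived in the previous stage. A single row of a later stage then looks like a decoy. Two such rows are correlated, and we use a second-order hybrid argument to show that the algorithm cannot exploit this.

Second, only a few rows per stage can matter, since a certificate has $d+1$ rows in all. To make a stage expensive, we split the next key among $k$ rows and conceal them among roughly $d$ others. What singles them out is that their labels sum to zero, and $k-1$ of them reveal nothing.

Third, the concealing rows of one stage need about $d$ variables to satisfy them, and there are only $d$ variables overall. We let all stages share the same variables at geometrically decreasing scales. This is where the ill-conditioning comes from.

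\subsection{Related work}

Instances that disclose one hidden direction at a time were used for parallel convex optimization by Nemirovski~\cite{Nem94} and by Bubeck, Jiang, Lee, Li, and Sidford~\cite{BJLLS19}, and were brought to the quantum setting in~\cite{GKNS21}. Recently Childs~\cite{Chi26} and Augustino et al.~\cite{ACF26} proved quantum lower bounds that are linear or nearly linear in the dimension for convex optimization. These results concern evaluation or membership oracles, and they do not give a lower bound that grows with the number of listed constraints.

Several parts of our proof have close relatives. A single stage resembles the $k$-sum problem of Belovs and \v{S}palek~\cite{BS13} composed with search, and compositions of this kind were studied by Brassard et al.~\cite{BHK11}. We need average-case statements with small error that can be chained, so we give direct proofs. The first step of \cref{lem:invisible} is in the spirit of adaptive reprogramming~\cite{GHHM21}, and the whole lemma reflects the $n^{2/3}$ lower bound for element distinctness~\cite{AS04}. \Cref{lem:few} is a form of Zhandry's recording technique~\cite{Zha19}, as extended to nonuniform distributions by Hamoudi and Magniez~\cite{HM23}. Simulating Boolean gates by linear inequalities is classical~\cite{DLR79}. The doubling rule and the iteration count in \cref{thm:ub} are Clarkson's.

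\subsection{Paper organization and summary of contributions}

\Cref{sec:prelim} collects the standard facts that we use. \Cref{sec:ub} gives the algorithm (\cref{thm:ub}). \Cref{sec:lb} constructs the hard programs and proves the main result (\cref{thm:lb}). \Cref{sec:open} lists some questions that remain.

\section{Preliminaries}
\label{sec:prelim}

\paragraph{Linear programs.}
Order the points of $\R^d$ lexicographically by $(\dotp{c}{x},x_1,\dots,x_d)$. For $S\subseteq[n]$, let $x_S$ be the largest point of the box that satisfies the rows in $S$, if there is such a point.

\begin{lemma}[Few rows matter]\label{lem:helly}
If $x_S$ exists, then $x_S=x_{S'}$ for some $S'\subseteq S$ with $|S'|\le d$. Moreover, there is a set $S^*$ of at most $d+1$ rows such that any $x_S$ that violates some row violates a row of $S^*$.
\end{lemma}

\begin{proof}
The points of the box that are larger than $x_S$ form a convex set that misses the intersection of the halfspaces in $S$. By Helly's theorem it misses the intersection of at most $d$ of them, which gives $S'$. If the whole program is feasible, choose $S^*$ with $x_{S^*}=x_{[n]}$. Any $x_S$ that satisfies $S^*$ is at most $x_{S^*}$ and at least $x_{[n]}$, so it equals $x_{[n]}$. If the program is infeasible, Helly's theorem gives $d+1$ rows that no point of the box satisfies.
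\end{proof}

\paragraph{Search.}
If at most $m$ of $n$ items are marked, all of them can be found with certainty using $O(\sqrt{nm})$ queries. Indeed, one of exactly $j$ marked items can be found with certainty using $O(\sqrt{n/j})$ queries~\cite{BHMT02}. Run this procedure for $j=\min\{m,n\},\dots,1$, unmarking each item that is found. At most $j$ marked items remain before run $j$.

\paragraph{Functions of independent variables.}
For a random vector $\xi$ in a Hilbert space, write $\rms{\xi}\defeq(\E\norm{\xi}^2)^{1/2}$. A vector-valued function $f$ of independent variables $\omega=(\omega_a)$ has an orthogonal decomposition $f=\sum_Tf_T$, where $f_T$ depends only on the variables in $T$ and has mean zero in each of them~\cite[Chapter 8]{OD14}. Let $\omega'$ be an independent copy of $\omega$, and let $\omega^J$ be $\omega$ with the variables in $J$ taken from $\omega'$. Then
\begin{equation}\label{eq:ES}
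\E\Bigl\|\sum_{J'\subseteq J}(-1)^{|J\setminus J'|}f(\omega^{J'})\Bigr\|^2=2^{|J|}\sum_{T\supseteq J}\rms{f_T}^2,
\end{equation}
because the terms with $T\not\supseteq J$ cancel and the remaining terms $f_T(\omega^{J'})$ are pairwise orthogonal. If $f$ is a sum of functions of at most $q$ variables each, then $f_T=0$ for $|T|>q$. If in addition $\rms f=1$, then \eqref{eq:ES} gives
\begin{equation}\label{eq:influence}
\sum_a\E\norm{f(\omega^{\{a\}})-f(\omega)}^2\le 2q.
\end{equation}

\section{Quantum upper bound}
\label{sec:ub}

In this section we prove the following theorem from the introduction.

\UB*

\begin{proof}
Let $T\defeq(d+1)(\lceil\log n\rceil+1)+1$ and $S_0\defeq\emptyset$. Iteration $t\in[T]$ reports infeasibility if $x^t\defeq x_{S_{t-1}}$ does not exist. Otherwise, let $V_t$ be the set of rows violated by $x^t$. A row $i\in V_t$ that was violated by exactly $e$ of the points $x^1,\dots,x^{t-1}$ is selected, independently of the other rows, with probability
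\begin{equation}
p_{t,i}\defeq\min\{1,2^{e}/n\}.
\end{equation}
Set $p_{t,i}=0$ for all other rows. We form $S_t$ by adding the selected rows to $S_{t-1}$, and at the end we output $x^T$.

A selected row is never violated again, so each row is violated at most $\lceil\log n\rceil+1$ times. By \cref{lem:helly}, every nonempty $V_t$ meets $S^*$. Hence, unless infeasibility is reported, some $V_t$ is empty. Then $x^t$ is optimal, and it does not change in later iterations.

Next we bound the number of rows selected in an iteration. Fix $V\subseteq[n]$. Since $\prod_i(1-p_{t,i})\le\exp(-\sum_ip_{t,i})$, the process
\begin{equation}
\mathbf 1[S_t\cap V=\emptyset]\cdot\exp\Bigl(\sum_{t'\le t}\sum_{i\in V}p_{t',i}\Bigr)
\end{equation}
is a supermartingale that starts at 1. By \cref{lem:helly}, there are at most $(n+1)^d$ possibilities for $V_t$. Also, $S_{t-1}\cap V_t=\emptyset$. Put $\lambda\defeq\ln(100T(n+1)^d)=O(d\log n)$. Markov's inequality and a union bound show that, with probability at least $0.99$,
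\begin{equation}
\sum_{t'<t}\sum_{i\in V_t}p_{t',i}\le\lambda\qquad\text{for all }t.
\end{equation}
A row $i\in V_t$ has not been selected before, so its earlier nonzero probabilities were $1/n,2/n,\dots,2^{e-1}/n$. Therefore $p_{t,i}\le1/n+\sum_{t'<t}p_{t',i}$, and so $\sum_{i}p_{t,i}\le1+\lambda$. By the Chernoff bound, with probability at least $0.98$ no iteration selects more than $6(1+\lambda)$ rows.

To implement an iteration, draw a random threshold for every index in advance, which costs no queries. Whether $i$ is selected then depends only on its threshold, its row, and the known points $x^1,\dots,x^t$, so this can be tested coherently with two row queries. All selected rows can thus be found and read with $O(\sqrt{n\lambda})$ queries. The total is $O(T\sqrt{n\lambda})$.
\end{proof}

\section{Quantum lower bound}
\label{sec:lb}

We now turn to our main result, which we state again.

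\LB*

We define two distributions over programs that differ in a single row. One is almost always feasible and the other is never feasible. We then show that an algorithm with too few queries cannot tell them apart.

\subsection{Family of programs and basic properties}
\label{sec:family}

The program has $r$ stages, and its keys have $B$ bits. Each stage has $ks$ \emph{slots} $(j,i)\in[k]\times[s]$, and we call $j$ the \emph{type} of the slot. We set
\begin{equation}
s\defeq\Bigl\lfloor\frac d{4k}\Bigr\rfloor,\qquad B\defeq\lceil\log(100n)\rceil,\qquad r\defeq\Bigl\lfloor\frac d{4kB}\Bigr\rfloor,
\end{equation}
so that $1\le r\le s/2$. The following integers control the sizes of the coefficients:
\begin{equation}
P\defeq s^{k+2},\quad C\defeq k(2B+2),\quad \Lambda\defeq4CP^2,\quad \lambda_t\defeq\Lambda^{r-t},\quad W\defeq2\Lambda^r,\quad M\defeq2kW.
\end{equation}
We take $c=0$ and $R=W$.

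\paragraph{Variables.}
Every slot has a block $z_{j,i}\in\R^2$, which is shared by all stages. For $t\in[r]$ there are a variable $w_t\in\R$ and registers $v_{t,1},\dots,v_{t,k}\in\R^B$. For $t\in[r+1]$ there is a register $g_t\in\R^B$. This makes at most $2ks+2rkB\le d$ variables, and any others are unused. Write
\begin{equation}
\ell_y(\alpha,\beta)\defeq\alpha+2y\beta,\qquad \dist(g,u)\defeq B-\dotp{g}{u}.
\end{equation}
The function $\dist(g,u)$ is affine in $g$. It equals $\norm{g-u}_1$ when $g\in[-1,1]^B$ and $u\in\pmone^B$.

\paragraph{Public rows.}
These rows are the same in every instance. They require all registers to lie in $[-1,1]^B$, and they require $g_1=u_1\defeq(1,\dots,1)$. In addition, for all $t\in[r]$, $e\in[B]$, and $\epsilon\in\pmone^k$, they require
\begin{equation}\label{eq:gate}
1-\Bigl(\prod_{j}\epsilon_j\Bigr)(g_{t+1})_e\le\sum_{j}\bigl(1-\epsilon_j(v_{t,j})_e\bigr).
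\end{equation}
If $v_{t,1},\dots,v_{t,k}$ are sign vectors and $g_{t+1}\in[-1,1]^B$, then these inequalities hold exactly when $g_{t+1}$ is their coordinatewise product.

\paragraph{Keyed rows.}
Every other nontrivial row is an \emph{item row}, a \emph{check row}, or a \emph{stop row}. These have the respective forms
\begin{align}
\lambda_t\dist(v_{t,j},\sigma)-\ell_y(z_{j,i})-w_t+\theta&\le M\dist(g_t,u),\label{eq:item}\\
\textstyle\sum_{j=1}^k\bigl(\ell_{y_j}(z_{j,i_j})+w_t\bigr)-\theta&\le M\dist(g_t,u),\label{eq:check}\\
1&\le M\dist(g_{r+1},u).\label{eq:stop}
\end{align}
Here $u\in\pmone^B$ is the \emph{key}, $\sigma\in\pmone^B$ is the \emph{share}, and the integer $\theta\in[-2kW,2kW]$ is the \emph{offset}. The remaining parameters make up the \emph{shape} of the row. An item shape is a tuple $(t,j,i,y)\in[r]\times[k]\times[s]\times[P]$. A check shape is a tuple $(t,\vec i,\vec y)\in[r]\times[s]^k\times[P]^k$ with $\sum_jy_j\equiv0\pmod P$. There is one stop shape, which belongs to stage $r+1$. The total number $K$ of shapes satisfies $K\le d^{2k^2}$.

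A \emph{decoy} is a keyed row with a uniformly random shape and with independent uniform key, share, and offset, omitting any fields that the shape does not have. Let $\D$ be the distribution of a decoy.

All rows have $O(B+k)=O(\log n)$ nonzero entries. Since $\log\Lambda=O(k\log d)=O(kB)$, the entries have $O(d)$ bits.

\begin{definition}[Planted rows]\label{def:planted}
For $t=1,\dots,r$, make the following random choices.
\begin{enumerate}
\item Call a slot \emph{free} if it was not real at any earlier stage. At least $s/2$ slots of each type are free. Independently for each type, choose one free slot uniformly and call it \emph{real}. Every other free slot is independently \emph{fake} with probability $1/2$. All remaining slots are \emph{empty}.
\item Give the fake slots independent uniform \emph{values} in $[P]$. Give the $k$ real slots values that are uniform subject to their sum being $0$ modulo $P$.
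\item Give every nonempty slot an independent uniform share. Let $u_{t+1}$ be the coordinatewise product of the shares of the $k$ real slots.
\item Choose an independent uniform \emph{pad} $\pi_t\in[W]$.
\end{enumerate}
Define $\zeta_t(j,i)\in\R^2$ to be $(0,0)$ if the slot is empty at stage $t$. If it has value $y$, let $\zeta_t(j,i)\defeq(\chi-Cy^2,\,Cy)$, where $\chi=0$ for a real slot and $\chi=2B+1$ for a fake one. Put
\begin{equation}
z^{(t)}_{j,i}\defeq\sum_{t'\le t}\lambda_{t'}\zeta_{t'}(j,i),\qquad
\theta_t(j,i,y)\defeq\ell_y\bigl(z^{(t-1)}_{j,i}\bigr)+\lambda_tCy^2+\pi_t.
\end{equation}
All planted rows of stage $t$ have key $u_t$. For each nonempty slot $(j,i)$, with value $y$, there is an item row with shape $(t,j,i,y)$, the share of that slot, and offset $\theta_t(j,i,y)$. For each check shape $(t,\vec i,\vec y)$ there is a check row with offset $\sum_j\theta_t(j,i_j,y_j)$.

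In a \emph{no-instance}, stage $r+1$ consists of the stop row with key $u_{r+1}$. In a \emph{yes-instance}, stage $r+1$ has no planted row.
\end{definition}

For every $y\in[P]$ we have $|\ell_y(\zeta_t(j,i))|\le3CP^2\le\Lambda-1$. Summing a geometric series gives
\begin{equation}\label{eq:tails}
\bigl|\ell_y(z^{(t)}_{j,i})\bigr|<\Lambda^r,\qquad \bigl|\ell_y(z^{(r)}_{j,i}-z^{(t)}_{j,i})\bigr|<\lambda_t.
\end{equation}
In particular $|\theta_t(j,i,y)|\le2W$, so the planted offsets lie in the permitted range. The same summation shows that the coordinates of $z^{(r)}$ have absolute value less than $W$.

\paragraph{Layout.}
We call the indices in $[n]$ \emph{addresses}. Let $Z\defeq\lfloor n/(ks+2)\rfloor$, and set aside $ks+1$ disjoint \emph{zones} of $Z$ addresses each. There is one zone for each slot, used by all stages, and one zone for the check rows and the stop row. At least $Z$ addresses lie outside the zones. They hold the public rows, of which there are $O(d^2)$, and copies of $0\le0$.

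A \emph{label} is a pair consisting of a stage in $[r]$ and a slot, or a check shape, or the stop shape. There are at most $K\le Z/2$ labels. Each label $h$ receives an address $\adr(h)$ in its zone. The addresses are uniformly random subject to being distinct, and are independent of the choices in \cref{def:planted}. Each label has at most one planted row, which we denote by $Y_h$.

Finally, fill every address $a$ in the zones with an independent decoy $X_a\sim\D$. We call $X$ the \emph{background}. To \emph{plant} $Y_h$ is to write it over the decoy at $\adr(h)$. The instance is obtained by planting all the rows of \cref{def:planted}.

\begin{lemma}[No-instances are infeasible]\label{lem:no}
In every no-instance, no point satisfies the public and planted rows.
\end{lemma}

\begin{proof}
We show by induction that such a point would have $g_t=u_t$ for all $t$. The public rows give this for $t=1$. If $g_t=u_t$, then the planted rows of stage $t$ have right-hand side zero. Add the $k$ real item rows to the check row that has the same slots and values. The blocks, $w_t$, and the offsets all cancel. What remains is $\lambda_t\sum_j\dist(v_{t,j},\sigma_j)\le0$, where $\sigma_j$ is the real share of type $j$. Hence $v_{t,j}=\sigma_j$ for all $j$, and \eqref{eq:gate} gives $g_{t+1}=u_{t+1}$. At the end, the stop row reads $1\le0$.
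\end{proof}

\begin{lemma}[Yes-instances are feasible]\label{lem:yes}
A random yes-instance is feasible with probability at least $0.98$.
\end{lemma}

\begin{proof}
We exclude two events. The first is that some decoy of some stage $t$ has key $u_t$. Its probability is at most $n2^{-B}\le0.01$. The second is that, at some stage, a choice of one nonempty slot of each type, other than the real choice, has values summing to $0$ modulo $P$. Every such choice includes a fake slot, so the probability is at most $rs^k/P\le0.01$.

Set $g_t=u_t$, $w_t=\pi_t$, and $z=z^{(r)}$, and let $v_{t,j}$ be the real share of type $j$ at stage $t$. This point lies in the box and satisfies the public rows. For a decoy, the right-hand side is at least $2M=4kW$. By \eqref{eq:tails}, the left-hand side is at most $4kW$. So all decoys are satisfied.

Now fix a stage $t$, and put $G(j,i,y)\defeq\ell_y(z_{j,i})+w_t-\theta_t(j,i,y)$. Then
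\begin{equation}
G(j,i,y)=\lambda_t\bigl(\ell_y(\zeta_t(j,i))-Cy^2\bigr)+\ell_y\bigl(z^{(r)}_{j,i}-z^{(t)}_{j,i}\bigr).
\end{equation}
The expression multiplying $\lambda_t$ equals $\chi-C(y-y_0)^2$ if the slot has value $y_0$, and equals $-Cy^2$ if the slot is empty. The last term is less than $\lambda_t$ in absolute value. It is exactly zero for a real slot, because that slot is empty at all later stages. Consequently:
\begin{itemize}
\item $G=0$ for a real slot at its own value;
\item $2B\lambda_t\le G\le(2B+2)\lambda_t$ for a fake slot at its own value;
\item $G\le(2B+2-C)\lambda_t$ in every other case.
\end{itemize}
A planted item row requires $\lambda_t\dist(v_{t,j},\sigma)\le G(j,i,y)$. The distance is zero for a real slot and at most $2B$ for a fake one, so the row is satisfied. A planted check row requires $\sum_jG(j,i_j,y_j)\le0$. For the real slots with their own values, the sum is zero. Any other check row has a term in the third case, since we excluded the second event. Its sum is therefore at most $(k(2B+2)-C)\lambda_t=0$.
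\end{proof}

\subsection{Probabilistic facts about the family}

Put $p\defeq2/Z$, and note that $p\le4d/n$. At most $Z/2$ addresses of any zone are taken by labels, which gives our first fact.

\begin{lemma}[Addresses are unpredictable]\label{lem:address}
Let $h$ be a label. Condition on the background, all choices in \cref{def:planted}, and the addresses of all other labels. Then $\adr(h)$ takes each value with probability at most $p$.
\end{lemma}

The second fact says that one row of a later stage is not much different from a decoy, as long as one share is withheld. The pads are there to make this true of the offsets. Let $\rho\defeq5kK$.

\begin{lemma}[Later rows resemble decoys]\label{lem:flat}
Fix $t\in[r]$ and $l\in[k]$. Let $\Theta$ consist of the addresses and random choices of stages $1,\dots,t$, except for the real share of type $l$ at stage $t$. For every label $h$ of a stage $t'>t$, every address $a$, and every keyed row $Y$,
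\begin{equation}
\Pr[\adr(h)=a\text{ and }Y_h=Y\mid\Theta]\le p\rho\,\D(Y).
\end{equation}
\end{lemma}

\begin{proof}
Condition further on all addresses, on which slots are real or fake at every stage, and on all their values. This determines whether $Y_h$ exists and what its shape is. It also determines the offset up to the additive term $\pi_{t'}$ or $k\pi_{t'}$. The key $u_{t'}$ is uniform, since it is a product of shares of stage $t'-1$ and at least one of these has not been fixed. The share of $Y_h$ and the pad $\pi_{t'}$ are uniform and independent of each other and of the key.

For an item row $Y$, the conditional probability that $Y_h=Y$ is thus at most $2^{-2B}/W$, whereas $\D(Y)=2^{-2B}/(K(4kW+1))$. The ratio is at most $\rho$. The same comparison, with the absent fields left out, applies to check and stop rows. \Cref{lem:address} supplies the factor $p$.
\end{proof}

\subsection{Quantum query model}

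Rows are encoded as bit strings of a common length, and the oracle acts as $O\ket a\ket y=\ket a\ket{y\oplus\mathrm{row}_a}$. An algorithm with $q$ queries prepares the state $U_qOU_{q-1}\cdots U_1OU_0\ket0$, where the unitaries $U_i$ do not depend on the input, and then measures it.

Let $\Pi_a$ project onto the states whose address register holds $a$. We use three standard observations.
\begin{enumerate}
\item If the inputs behind two oracles $O$ and $O'$ differ only at the addresses in a set $S$, then
\begin{equation}\label{eq:BBBV}
\norm{(O-O')\xi}^2\le4\sum_{a\in S}\norm{\Pi_a\xi}^2.
\end{equation}
\item Changes at distinct addresses add up. If $O_h$ is $O$ with change $h$ made, and $O'$ is $O$ with all of these changes made, then $O'-O=\sum_h(O_h-O)$.
\item If all planted data are fixed, the state after at most $q$ queries is a sum of functions that each depend on at most $q$ background entries, as in the polynomial method~\cite{BBC01}. This remains true when different queries use different sets of planted rows. So \eqref{eq:influence} applies to it as a function of $X$.
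\end{enumerate}

\subsection{Lower bound}

Set
\begin{equation}\label{eq:q}
m\defeq\Bigl\lfloor\frac{s^{1-6/(k-1)}}{300}\Bigr\rfloor,\qquad q_0\defeq\Bigl\lfloor\frac m{\sqrt p}\Bigr\rfloor,\qquad q\defeq rq_0.
\end{equation}
Since $13\le k\le\log d$ and $d$ is large, we have $k\le m\le s$. Consider an algorithm that makes $q$ queries, and divide them into $r$ consecutive \emph{windows} of $q_0$ queries. Everything up to the proof of \cref{thm:lb} holds for each of the two distributions separately.

Let $O$ be the true oracle, and let $O^{(t)}$ be the oracle in which only stages $1,\dots,t$ are planted. Following~\cite{GKNS21}, we define unitaries $A_0,\dots,A_r$, where $A_t$ runs the algorithm with the following oracles in its $r$ windows:
\begin{equation}
A_t:\qquad O^{(1)},\ O^{(2)},\ \dots,\ O^{(t)},\ O,\ \dots,\ O.
\end{equation}
Thus $A_0$ is the real algorithm, while $A_r$ has no access to the planted stop row.

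Fix $t\in[r]$. The runs $A_{t-1}$ and $A_t$ enter window $t$ in the same state $\phi$, which depends only on the background and on stages $1,\dots,t-1$. For $J\subseteq[k]$, let $O_J$ be $O^{(t)}$ with the real item rows of stage $t$ planted only for the types in $J$. Let $\widehat O_J$ be $O_J$ with all stages after $t$ planted as well. For $0\le\tau\le q_0$, let $\psi^J_\tau$ and $\hpsi^J_\tau$ be the states reached from $\phi$ after $\tau$ queries of window $t$, using $O_J$ and $\widehat O_J$ respectively.

We have $O_{[k]}=O^{(t)}$ and $\widehat O_{[k]}=O$, so our goal is to compare $\psi^{[k]}_{q_0}$ with $\hpsi^{[k]}_{q_0}$. We begin with the proper subsets of $[k]$.

\begin{lemma}[Later stages are invisible if a share is missing]\label{lem:invisible}
For every $J\subsetneq[k]$ and $\tau\le q_0$, we have $\rms{\hpsi^J_\tau-\psi^J_\tau}\le d^{-100}$.
\end{lemma}

\begin{proof}
Drop the superscript $J$, and write $Q=O_J$ and $\widehat Q=\widehat O_J$. Let $h$ range over the labels of stages after $t$. Let $Q^{+h}$ be $Q$ with $Y_h$ also planted, if it exists, and let $\psi^{+h}_\tau$ be the state reached from $\phi$ using $Q^{+h}$.

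\emph{One row.} Choose $l\notin J$ and condition on $\Theta$ from \cref{lem:flat}. Then $\phi=\phi(X)$ and $\psi_\tau=\psi_\tau(X)=V(X)\phi(X)$ are functions of the background alone, where $V(X)$ is a unitary. Let $X'$ be $X$ with $Y_h$ written at $\adr(h)$, if $Y_h$ exists, and let $X'=X$ otherwise. No row of the first $t$ stages has this address, so $\psi^{+h}_\tau=V(X')\phi(X)$. Hence
\begin{equation}
\norm{\psi^{+h}_\tau-\psi_\tau}\le\norm{\phi(X)-\phi(X')}+\norm{\psi_\tau(X')-\psi_\tau(X)}.
\end{equation}
The pair $(\adr(h),Y_h)$ is independent of $X$. By \cref{lem:flat} and \eqref{eq:influence}, each term on the right has mean square at most $2p\rho q$. Therefore
\begin{equation}\label{eq:onerow}
\rms{\psi^{+h}_\tau-\psi_\tau}\le\gamma\defeq3\sqrt{p\rho q}.
\end{equation}

\emph{All rows.} We show that the effects of the individual rows nearly add up. Define the remainder
\begin{equation}
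\xi_\tau\defeq\hpsi_\tau-\psi_\tau-\sum_h(\psi^{+h}_\tau-\psi_\tau),
\end{equation}
so that $\xi_0=0$. Let $U$ be the unitary applied after the next query. Using $\widehat Q-Q=\sum_h(Q^{+h}-Q)$, we get the identity
\begin{equation}
U^{-1}\xi_{\tau+1}=\widehat Q\xi_\tau+\sum_h(\widehat Q-Q^{+h})(\psi^{+h}_\tau-\psi_\tau).
\end{equation}
The oracles $\widehat Q$ and $Q^{+h}$ differ only at the addresses of later labels other than $h$, and the vector $\psi^{+h}_\tau-\psi_\tau$ does not depend on those addresses. By \eqref{eq:BBBV}, \cref{lem:address}, and \eqref{eq:onerow}, each summand has $\rms{\cdot}$-norm at most $2\sqrt{Kp}\,\gamma$. Thus $\rms{\xi_\tau}\le2q_0K\sqrt{Kp}\,\gamma\le2mK^{3/2}\gamma$. Since $pq\le rm\sqrt p$,
\begin{equation}
\rms{\hpsi_\tau-\psi_\tau}\le K\gamma+2mK^{3/2}\gamma\le9K^{3/2}\rho^{1/2}r^{1/2}m^{3/2}p^{1/4}.
\end{equation}
Finally, substitute $K\le d^{2k^2}$, $\rho=5kK$, $r,m\le d$, and $p\le4d^{1-20k^2}$. The right-hand side is at most $9\sqrt{5k}\,(4d)^{1/4}d^{2-k^2}$, which is at most $d^{-100}$ because $k\ge13$.
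\end{proof}

To pass from proper subsets to the full set, we use the alternating sums
\begin{equation}
\Delta_J\psi_\tau\defeq\sum_{J'\subseteq J}(-1)^{|J\setminus J'|}\psi^{J'}_\tau,
\end{equation}
and the analogous sums $\Delta_J\hpsi_\tau$. One can think of $\Delta_J\psi_\tau$ as the part of the state that has noticed all the real items with types in $J$. In one window the algorithm can find only about $m$ items, and it has no way of preferring the real ones.

\begin{lemma}[Most real items go unnoticed]\label{lem:few}
For every $l\in[k]$ and $\tau\le q_0$, we have $\rms{\Delta_{[k]\setminus\{l\}}\psi_\tau}\le3s^{-3}$.
\end{lemma}

\begin{proof}
Condition on the background, on the addresses and choices of stages $1,\dots,t-1$, on $\pi_t$, and on the addresses of the check rows of stage $t$. This fixes $\phi$, the free slots, the function $\theta_t$, and the check rows.

Consider an auxiliary experiment with one independent variable $\omega_b$ for each free slot $b$. With probability $1/2$ the slot is empty. Otherwise it has a uniform value, a uniform share, and a uniform address among those in its zone that earlier stages have not taken. Run window $t$ from $\phi$, with the earlier stages, the check rows, and the item rows described by $\omega$ planted. Call the state after $\tau$ queries $f(\omega)$, and decompose it as $f=\sum_Tf_T$.

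\emph{The sets $T$ are typically small.} Let $E_b$ be the projection that averages over $\omega_b$. Define
\begin{equation}
\Gamma_b\defeq E_b+\sqrt2\,(I-E_b),\qquad\Gamma\defeq\prod_b\Gamma_b,
\end{equation}
so that $\rms{\Gamma f}^2=\sum_T2^{|T|}\rms{f_T}^2$. The operator $\Gamma$ fixes $\phi$, and it commutes with the unitaries $U_i$ and the projectors $\Pi_a$.

A query is a direct sum over addresses $a$ of unitaries $Q_a$. If $a$ is not in the zone of a free slot, then $Q_a$ does not depend on $\omega$. If $a$ is in the zone of $b$, then $Q_a$ depends only on $\omega_b$, and it equals a fixed unitary $Q_a^0$ except with probability at most $p$. In that case
\[
(I-E_b)Q_aE_b=(I-E_b)(Q_a-Q_a^0)E_b
\]
has operator norm at most $2\sqrt p$. The same bound holds for $E_bQ_a(I-E_b)$, by taking adjoints. Since
\begin{equation}
\Gamma Q_a\Gamma^{-1}=Q_a+(\sqrt2-1)(I-E_b)Q_aE_b-\bigl(1-\tfrac1{\sqrt2}\bigr)E_bQ_a(I-E_b),
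\end{equation}
each query multiplies $\rms{\Gamma f}$ by at most $1+\sqrt{2p}$. The numbers $\rms{f_T}^2$ form a probability distribution on sets $T$. Under this distribution,
\begin{equation}
\E_T2^{|T|}\le(1+\sqrt{2p})^{2q_0}\le e^{3m}.
\end{equation}
Put $\alpha\defeq(k-1)/(2m\ln2)$, which is at most 1. For $x\ge0$ we have $x\le2me^{x/(2m)}$, and so $x^{k-1}\le(2m)^{k-1}(2^x)^\alpha$. Jensen's inequality now gives
\begin{equation}\label{eq:moment}
\E_T|T|^{k-1}\le(2m)^{k-1}e^{3m\alpha}\le(18m)^{k-1}.
\end{equation}

\emph{Returning to the real items.} Choose a uniform free slot of each type, independently of each other and of $\omega$. Let $F$ be the set of the $k-1$ chosen slots whose type is not $l$. Let $\omega'$ be an independent copy of $\omega$, and put
\[
\xi\defeq\sum_{F'\subseteq F}(-1)^{|F\setminus F'|}f(\omega^{F'}).
\]
There are at least $s/2$ free slots of each type, so $\Pr[F\subseteq T]\le(2|T|/s)^{k-1}$ for any fixed $T$. By \eqref{eq:ES} and \eqref{eq:moment},
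\begin{equation}
\rms{\xi}^2\le2^{k-1}(36m/s)^{k-1}.
\end{equation}
Now condition on the event that all $k$ chosen slots are empty in $\omega$ and all slots of $F$ are nonempty in $\omega'$. This event has probability $2^{-(2k-1)}$, whichever slots were chosen. Any $k-1$ of the real values in \cref{def:planted} are independent and uniform. Hence the conditional distribution of $\xi$ is exactly the distribution of $\Delta_{[k]\setminus\{l\}}\psi_\tau$. It follows that
\begin{equation}
\rms{\Delta_{[k]\setminus\{l\}}\psi_\tau}^2\le8^k(36m/s)^{k-1}=8\,(288m/s)^{k-1}\le8s^{-6}.\qedhere
\end{equation}
\end{proof}

With these two lemmas we can take one step of the hybrid argument.

\begin{lemma}[Consecutive hybrids are close]\label{lem:step}
For every $t\in[r]$, we have $\rms{A_t\ket0-A_{t-1}\ket0}\le13k/s^2$.
\end{lemma}

\begin{proof}
After window $t$ the two runs apply the same unitaries, so the quantity to be bounded is $\rms{\hpsi^{[k]}_{q_0}-\psi^{[k]}_{q_0}}$.

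Let $\delta_l\defeq O_{\{l\}}-O_\emptyset$ be the change caused by planting the real item of type $l$. Then $O_J=O_{[k]}-\sum_{l\notin J}\delta_l$ for every $J$. Substituting this into the alternating sum gives
\begin{equation}\label{eq:top}
U^{-1}\Delta_{[k]}\psi_{\tau+1}=O_{[k]}\Delta_{[k]}\psi_\tau+\sum_{l=1}^k\delta_l\,\Delta_{[k]\setminus\{l\}}\psi_\tau,
\end{equation}
where $U$ is again the unitary after the query. The vector $\Delta_{[k]\setminus\{l\}}\psi_\tau$ does not depend on the address of the real item of type $l$. By \eqref{eq:BBBV} and \cref{lem:address}, applying $\delta_l$ multiplies its $\rms{\cdot}$-norm by at most $2\sqrt p$. We have $\Delta_{[k]}\psi_0=0$ and $q_0\sqrt p\le m$, so \cref{lem:few} yields
\begin{equation}
\rms{\Delta_{[k]}\psi_{q_0}}\le2km\cdot3s^{-3}.
\end{equation}
The identity \eqref{eq:top} also holds with $\hpsi$ and $\widehat O_{[k]}$ in place of $\psi$ and $O_{[k]}$. The independence from the address holds too, because the later planted rows do not depend on any address. By \cref{lem:invisible}, the vectors $\Delta_{[k]\setminus\{l\}}\hpsi_\tau$ and $\Delta_{[k]\setminus\{l\}}\psi_\tau$ are within $2^{k-1}d^{-100}$ of each other. Thus
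\begin{equation}
\rms{\Delta_{[k]}\hpsi_{q_0}}\le2km\,(3s^{-3}+2^{k-1}d^{-100}).
\end{equation}
Finally, by the definition of $\Delta_{[k]}$,
\begin{equation}
\hpsi^{[k]}_{q_0}-\psi^{[k]}_{q_0}=\Delta_{[k]}\hpsi_{q_0}-\Delta_{[k]}\psi_{q_0}-\sum_{J\subsetneq[k]}(-1)^{k-|J|}\bigl(\hpsi^J_{q_0}-\psi^J_{q_0}\bigr).
\end{equation}
We apply \cref{lem:invisible} to the last sum and obtain the bound $12kms^{-3}+2^k(km+1)d^{-100}$. This is at most $13k/s^2$, since $m\le s$ and $2^k\le d$.
\end{proof}

\begin{proof}[Proof of \cref{thm:lb}]
Suppose that an algorithm solves \cref{prob:LP} with at most $q$ queries. We may add dummy queries so that it makes exactly $q$. Summing \cref{lem:step} over $t$ gives
\begin{equation}
\rms{A_0\ket0-A_r\ket0}\le13kr/s^2\le7k/s\le1/20.
\end{equation}
The trace distance between two pure states is at most their Euclidean distance. So on either distribution, the probability of reporting infeasibility changes by at most $1/20$ when $A_0$ is replaced by $A_r$.

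The state $A_r\ket0$ has the same distribution for yes-instances and no-instances, because it does not involve stage $r+1$. Hence the real algorithm reports infeasibility on the two distributions with probabilities that differ by at most $1/10$. But this probability is at least $2/3$ on no-instances, by \cref{lem:no}, and at most $1/3+0.02$ on yes-instances, by \cref{lem:yes}. This is a contradiction.

The algorithm therefore makes more than $q$ queries, and by \eqref{eq:q},
\begin{equation}
q=\Omega\Bigl(\frac d{k\log n}\cdot\frac{d^{\,1-6/(k-1)}}k\cdot\sqrt{\frac nd}\Bigr).\qedhere
\end{equation}
\end{proof}

\section{Open problems}
\label{sec:open}

We have determined the power of $d$ in the quantum query complexity of exact linear programming when there are sufficiently many constraints. Several questions remain.

\begin{enumerate}
\item \Cref{thm:ub} improves on reading the whole input once $n$ is somewhat larger than $d^3$, but \cref{thm:lb} needs a far larger $n$. Does the lower bound hold all the way down to $n\approx d^3$? This would mean that there is essentially no quantum speedup for exact solving below that point.
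\item Our programs use coefficients at exponentially many different magnitudes. What is the complexity of exact solving when all coefficients lie in $\{-1,0,1\}$?
\item Suppose that a query returns one entry instead of a whole row. For dense programs, \cref{thm:ub} then gives $\tO(d^{5/2}\sqrt n)$ queries. Our hard rows are sparse, and we do not know whether this bound is tight.
\end{enumerate}

\end{document}
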